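\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}_{\geq0}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\n}{{\vec n}}
\newcommand{\m}{{\vec m}}
\newcommand{\vc}{{\vec c}}
\newcommand{\RS}{\mathfrak{R}}
\newcommand{\Par}{\mathsf{P}}
\newcommand{\J}{\mathcal{J}_{\vec\kappa}}
\newcommand{\cws}{\stackrel{*}{\to}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Angelesco systems via Wronskians]{Angelesco systems via Wronskians:
ray limits of the coefficients and essential spectrum on trees}
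\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aptekarev, Denisov, and Yattselev showed that the recurrence coefficients of an
Angelesco system of two analytic weights converge along every ray, and deduced
that the two intervals form the essential spectrum of the associated Jacobi
matrix on a tree. We give short proofs of both theorems, valid for any number of
intervals. Riemann--Hilbert analysis is replaced by Liouville's theorem applied
to limits of Wronskians, and right limits are replaced by a factorization of the
operator.
\end{abstract}

\subjclass[2020]{47B36, 47A10, 42C05}
\keywords{Angelesco systems, ratio asymptotics, Wronskians, Jacobi matrices on
trees, essential spectrum}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Multiple orthogonal polynomials (MOPs) generate Jacobi matrices on trees in much
the same way as ordinary orthogonal polynomials generate Jacobi matrices on a
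half-line \cite{ADY20}. For Angelesco systems of two analytic weights,
Aptekarev, Denisov, and Yattselev found the limits of the entries of this matrix
and its essential spectrum \cite[Theorems~1.2 and~1.3]{ADY21}. The purpose of
this paper is to prove these two theorems by elementary means.

We first fix notation and describe the objects involved. Throughout, $d\geq2$,
the indices $i,j$ range over $\{1,\dots,d\}$, and $\vec e_1,\dots,\vec e_d$ is
the standard basis of $\R^d$. We put $\N:=\{1,2,\dots\}$,
$\vec1:=(1,\dots,1)$, and $|\n|:=n_1+\dots+n_d$. The Markov function and the
logarithmic potential of a measure $\nu$ are
\[
\widehat\nu(z):=\int\frac{\dd\nu(x)}{z-x},\qquad
V^\nu(z):=-\int\log|z-x|\,\dd\nu(x).
\]
A subscript $+$ indicates boundary values from the upper half-plane.

\subsection{Jacobi matrices on trees}

Let $\mathcal V$ be the vertex set of the tree with root $O$ in which each
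vertex $Y$ has $d$ children $Y_{(ch),1},\dots,Y_{(ch),d}$. If $Y=Z_{(ch),i}$, we
write $Y_{(p)}:=Z$ and $\imath_Y:=i$. Define $\Pi:\mathcal V\to\N^d$ by
$\Pi(O):=\vec1$ and $\Pi(Y_{(ch),i}):=\Pi(Y)+\vec e_i$. Take
$\vec\kappa\in\R^d$ with $|\vec\kappa|=1$ and real parameters
$\Par=\{a_{\n,i},b_{\n,i}\}_{\n\in\ZZ^d}$ such that
\begin{equation}\label{bounded}
0<a_{\n,i}\leq C\quad(\n\in\N^d),\qquad |b_{\n,i}|\leq C\quad(\n\in\ZZ^d)
\end{equation}
for some $C$. They determine a bounded self-adjoint operator on
$\ell^2(\mathcal V)$:
\begin{equation}\label{Jacobi}
\begin{aligned}
(\J f)_Y&:=a_{\Pi(Y_{(p)}),\imath_Y}^{1/2}f_{Y_{(p)}}
+b_{\Pi(Y_{(p)}),\imath_Y}f_Y+\sum_i a_{\Pi(Y),i}^{1/2}f_{Y_{(ch),i}},
\quad Y\neq O,\\
(\J f)_O&:=\sum_i\kappa_ib_{\vec1-\vec e_i,i}f_O
+\sum_i a_{\vec1,i}^{1/2}f_{O_{(ch),i}}.
\end{aligned}
\end{equation}

\subsection{Angelesco systems and recurrence relations}

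Fix pairwise disjoint intervals $\Delta_i=[\alpha_i,\beta_i]$, numbered from
left to right, and let $\Delta$ be their union. An \emph{Angelesco system with
analytic weights} is a vector of positive measures
\begin{equation}\label{weights}
\dd\mu_i(x)=\rho_i(x)\dd x,\quad x\in\Delta_i,
\end{equation}
where $\rho_i$ is holomorphic and zero-free in a neighborhood $U_i$ of
$\Delta_i$. We take the sets $U_i$ open, convex, and pairwise disjoint. The type
II MOP $P_\n$, $\n\in\ZZ^d$, is the monic polynomial of degree $|\n|$ such that
\begin{equation}\label{typeII}
\int x^kP_\n(x)\dd\mu_i(x)=0,\quad 0\leq k<n_i,\quad\text{for all } i.
\end{equation}
Any non-zero real polynomial satisfying \eqref{typeII} changes sign at least
$n_i$ times inside $\Delta_i$. Hence $P_\n$ exists, is unique, and factors as
$P_\n=P_{\n,1}\cdots P_{\n,d}$, where $P_{\n,i}$ is monic of degree $n_i$ with
simple zeros in $(\alpha_i,\beta_i)$. In particular,
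\[
h_{\n,i}:=\int x^{n_i}P_\n\,\dd\mu_i=\int P_{\n,i}P_\n\,\dd\mu_i\neq0 .
\]
The MOPs obey the nearest-neighbor recurrence relations \cite{VA11}
\begin{equation}\label{recurrence}
zP_\n(z)=P_{\n+\vec e_j}(z)+b_{\n,j}P_\n(z)+\sum_i a_{\n,i}P_{\n-\vec e_i}(z),
\end{equation}
where $a_{\n,i}:=0$ if $n_i=0$. Integrating \eqref{recurrence} against
$x^{n_j-1}\dd\mu_j$, or dividing it by $P_\n$, gives
\begin{equation}\label{ab}
a_{\n,j}=\frac{h_{\n,j}}{h_{\n-\vec e_j,j}}\quad(n_j\geq1),\qquad
\frac{P_{\n+\vec e_j}(z)}{P_\n(z)}=z-b_{\n,j}+\mathcal O(z^{-1})
\quad(z\to\infty).
\end{equation}
These coefficients satisfy \eqref{bounded}, see \cite{ADY20}, so the system
generates an operator $\J$.

\subsection{Ray limits of the recurrence coefficients}

Let $\vc\in[0,1]^d$, $|\vc|=1$. A \emph{ray sequence} $\mathcal N_\vc$ is a
sequence of multi-indices with $|\n|\to\infty$ and $\n/|\n|\to\vc$. It is
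\emph{marginal} if some $c_i$ is zero; the corresponding $n_i$ may or may not be
bounded. The non-marginal case was settled first.

\begin{theorem}[\cite{ADY20}]\label{thm:old}
For a system \eqref{weights}, the coefficients $a_{\n,i}$ and $b_{\n,i}$
converge along every non-marginal ray sequence.
\end{theorem}

Marginal sequences were treated for $d=2$ in \cite{ADY21}, and the error terms
were made uniform in \cite{Y25}. These three papers extract the limits from
strong asymptotics, which they obtain by steepest descent for a matrix
Riemann--Hilbert problem. The difficulty is that the zeros of $P_{\n,i}$ may
fill only a part of $\Delta_i$, and this part shrinks to a point as $c_i\to0$.
One therefore needs several local parametrices, with estimates that survive the
collapse. A different route to strong asymptotics, through orthogonal
polynomials with varying weights, covers Szeg\H{o}-type measures along
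non-marginal sequences \cite{ADY24}.

The essential spectrum was computed in \cite{ADY21} from the right-limit theorem
of \cite{BDE18} and a spectral analysis of the limiting operators. Later,
Denisov and Yattselev \cite{DY22} described the spectra of operators generated
by more general pairs of measures by decomposing $\ell^2(\mathcal V)$ into
cyclic subspaces.

\subsection{Results and structure of the paper}

For $d=2$, the next two statements are Theorems~1.2 and~1.3 of \cite{ADY21}.

\begin{theorem}\label{thm:recurrence}
For a system \eqref{weights} and every ray sequence $\mathcal N_\vc$,
\begin{equation}\label{limits}
\lim_{\mathcal N_\vc}a_{\n,i}=A_{\vc,i}\quad\text{and}\quad
\lim_{\mathcal N_\vc}b_{\n,i}=B_{\vc,i}\quad\text{for all } i.
\end{equation}
The limits depend only on $\vc$ and the intervals, and are given by \eqref{AB}.
\end{theorem}

\begin{definition}
The class $\Par_{Ang}(\Delta_1,\dots,\Delta_d)$ consists of all collections
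$\Par$, whether or not they come from measures, that satisfy \eqref{bounded} and
obey \eqref{limits} along every ray sequence.
\end{definition}

\begin{theorem}\label{thm:spectrum}
If $\Par\in\Par_{Ang}(\Delta_1,\dots,\Delta_d)$, then
$\sigma_{\rm ess}(\J)=\Delta_1\cup\dots\cup\Delta_d$. This applies, in
particular, to the operator generated by a system \eqref{weights}.
\end{theorem}

The proof of Theorem~\ref{thm:recurrence} rests on one observation. The function
of the second kind of $P_\n$, divided by $\rho_i$, has the jump $-2\pi\ic P_\n$
on $\Delta_i$. Wronskians of these two functions therefore have no jump, and by
the maximum principle neither do their normalized limits. Together with a
positivity property, this determines the limit of $P_{\n+\vec e_j}/P_\n$. No
local asymptotics at the endpoints is needed, and all directions $\vc$ are
handled at once. Apart from textbook analysis and the basic properties of MOPs
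recalled above, we use only the classical facts on the vector equilibrium
problem stated in Section~\ref{ss:limits}. Theorem~\ref{thm:old} is not used.
The strong asymptotic formulae of \cite[Section~3]{ADY21} are neither used nor
reproved.

Several ingredients have a history. Wronskians of this kind are the classical
source of differential equations for semiclassical orthogonal polynomials, going
back to Laguerre and to Shohat \cite{Sh39}. For MOPs with semiclassical weights
they are the electrostatic partners of Mart\'inez-Finkelshtein, Orive, and
S\'anchez-Lara \cite{MOS23}, who also discuss the passage to vector equilibrium
problems. Formula \eqref{Tformula} below is a limiting form of a ladder operator
coefficient, see \cite{CI97}. The strategy of getting compactness of ratios from
interlacing, and then identifying the limit on a Riemann surface, is that of
Aptekarev, L\'opez Lagomasino, and Rocha \cite{ALR05} for Nikishin systems. The
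factorization \eqref{factor} is an approximate Gaussian elimination on the tree,
akin to the ratio systems of \cite{AFH15}, and the sum in \eqref{less1} also
appears in \cite[Lemma~4.1.2]{DY22}.

In Section~\ref{sec:2} we define the limits, state the ratio asymptotics
(Theorem~\ref{thm:ratio}), and deduce Theorem~\ref{thm:spectrum}.
Section~\ref{sec:3} introduces the Wronskians, Section~\ref{sec:4} uses them to
locate the zeros, and Section~\ref{sec:5} completes the proofs of
Theorems~\ref{thm:recurrence} and~\ref{thm:ratio}.

\section{Formulae for the ray limits and proof of Theorem~\ref{thm:spectrum}}
\label{sec:2}

\subsection{Formulae for the ray limits}\label{ss:limits}

The following facts are due to Gonchar and Rakhmanov \cite{GR81}, see also
\cite[Chapter~5]{NS91}. There is exactly one vector $(\omega_1,\dots,\omega_d)$
of positive measures such that $\omega_i$ is carried by $\Delta_i$, has mass
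$c_i$, and
\begin{equation}\label{var}
V^{\omega+\omega_i}=\min_{\Delta_i}V^{\omega+\omega_i}
\quad\text{on }\supp\omega_i,\qquad \omega:=\omega_1+\dots+\omega_d,
\end{equation}
for all $i$. (Intervals with $c_i=0$ simply drop out of the problem.) We denote
its components by $\omega_{\vc,i}$ and their sum by $\omega_\vc$. If $c_i>0$,
then $\Delta_{\vc,i}:=\supp\omega_{\vc,i}$ is a non-degenerate interval.

If $c_i=0$, the potential $V^{\omega_\vc}$ is strictly convex on $\Delta_i$. We
let $\xi_{\vc,i}$ be its minimum point there and put
$\Delta_{\vc,i}:=\{\xi_{\vc,i}\}$. In either case we write
\[
\Delta_{\vc,i}=:[\alpha_{\vc,i},\beta_{\vc,i}],\qquad
w_{\vc,i}(z):=\sqrt{(z-\alpha_{\vc,i})(z-\beta_{\vc,i})},
\]
where the root is holomorphic off $\Delta_{\vc,i}$ and behaves like $z$ at
infinity.

Let $\RS_\vc^{(0)}$ be the Riemann sphere cut along all $\Delta_{\vc,i}$ with
$c_i>0$. To each such cut attach, crosswise, a sphere $\RS_\vc^{(i)}$ cut along
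$\Delta_{\vc,i}$ alone. The resulting surface $\RS_\vc$ has genus zero. Let
$\chi_\vc$ be its conformal map onto $\overline\C$ normalized by
$\chi_\vc^{(0)}(z)=z+\mathcal O(z^{-1})$ at infinity, where the superscript
indicates the sheet. Define $A_{\vc,i}$ and $B_{\vc,i}$ by
\begin{equation}\label{AB}
\begin{cases}
\chi_\vc^{(i)}(z)=B_{\vc,i}+A_{\vc,i}z^{-1}+\mathcal O(z^{-2}),\quad
z\to\infty,&\text{if }c_i>0,\\[2pt]
A_{\vc,i}=0,\quad B_{\vc,i}=\chi_\vc^{(0)}(\xi_{\vc,i}),&\text{if }c_i=0.
\end{cases}
\end{equation}
For example, if $\vc=\vec e_i$, then $\omega_\vc$ is the arcsine distribution on
$\Delta_i$ and $\chi_\vc$ is an inverse Joukowski map, so that
\begin{equation}\label{vertex}
A_{\vec e_i,i}=\Big(\frac{\beta_i-\alpha_i}4\Big)^2,\qquad
B_{\vec e_i,i}=\frac{\alpha_i+\beta_i}2,\qquad
A_{\vec e_i,j}=0\quad(j\neq i).
\end{equation}
When $d=2$, we have $\xi_{\vec e_2,1}=\alpha_1$ and $\xi_{\vec e_1,2}=\beta_2$,
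and \eqref{AB} gives exactly the constants of \cite[Proposition~2.1]{ADY21}.

\begin{theorem}\label{thm:ratio}
For a system \eqref{weights}, every ray sequence $\mathcal N_\vc$, and every
$j$,
\[
\lim_{\mathcal N_\vc}\frac{P_{\n+\vec e_j}(z)}{P_\n(z)}
=\chi_\vc^{(0)}(z)-B_{\vc,j}
\]
locally uniformly in $\C\setminus\Delta$, and the limit has no zeros there.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:spectrum}}

We use Theorems~\ref{thm:recurrence} and~\ref{thm:ratio} and
Lemma~\ref{lem:compact}, whose proofs do not depend on this subsection. Let
$P_\n$ be the MOPs for the weights $\rho_i\equiv1$. Dividing \eqref{recurrence}
by $P_\n$ and passing to the limit, we find that $\chi:=\chi_\vc^{(0)}$
satisfies
\begin{equation}\label{curve}
z=\chi(z)+\sum_i\frac{A_{\vc,i}}{\chi(z)-B_{\vc,i}},\quad
z\in\C\setminus\Delta.
\end{equation}
Fix $x\in\R\setminus\Delta$. The ratios $P_{\n+\vec e_j}/P_\n$ increase near $x$
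by Lemma~\ref{lem:compact}, so $\chi'(x)\geq0$. Differentiation of \eqref{curve}
shows that $\chi'(x)\neq0$ and that, for every $\vc$,
\begin{equation}\label{less1}
\sum_i\frac{A_{\vc,i}}{(\chi(x)-B_{\vc,i})^2}=1-\frac1{\chi'(x)}<1 .
\end{equation}
In the rest of the proof, $a_{\n,i}$ and $b_{\n,i}$ denote the entries of the
given collection $\Par$.

\smallskip
\emph{The inclusion $\sigma_{\rm ess}(\J)\subseteq\Delta$.} With $x$ as above,
put $u_O:=1$ and, for $Y\neq O$,
\begin{gather*}
u_Y:=\frac{P_{\Pi(Y)}(x)}{P_{\Pi(Y_{(p)})}(x)},\qquad
s_Y:=\frac{a^{1/2}_{\Pi(Y_{(p)}),\imath_Y}}{u_Y},\\
r_Y:=u_Y+\sum_i\frac{a_{\Pi(Y),i}}{u_{Y_{(ch),i}}}
+b_{\Pi(Y_{(p)}),\imath_Y}-x .
\end{gather*}
Any sequence of distinct vertices has a subsequence along which $\imath_Y=j$ is
constant and $\Pi(Y)$ is a ray sequence $\mathcal N_\vc$. Along it,
$u_Y\to\chi(x)-B_{\vc,j}\neq0$ and $u_{Y_{(ch),i}}\to\chi(x)-B_{\vc,i}$. Hence
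$r_Y\to0$ by \eqref{curve}, and $\sum_is_{Y_{(ch),i}}^2$ tends to the sum in
\eqref{less1}. It follows that $u_Y$ and $1/u_Y$ are bounded on $\mathcal V$ and
that
\begin{equation}\label{atinfinity}
\lim_{Y\to\infty}r_Y=0,\qquad
\limsup_{Y\to\infty}\sum_is_{Y_{(ch),i}}^2<1 .
\end{equation}

Let $\mathcal U:=\diag(u_Y)$, and let $\mathcal S$ be the weighted shift
$(\mathcal Sf)_Y:=s_Yf_{Y_{(p)}}$, $(\mathcal Sf)_O:=0$. Then
$\mathcal{US}+\mathcal S^*\mathcal U$ is the off-diagonal part of $\J$, while
$\mathcal S^*\mathcal{US}$ is diagonal with entries
$\sum_ia_{\Pi(Y),i}/u_{Y_{(ch),i}}$. Thus, with a suitable $r_O$,
\begin{equation}\label{factor}
x-\J=(I-\mathcal S)^*\,\mathcal U\,(I-\mathcal S)-\diag(r_Y).
\end{equation}
The last term is compact by \eqref{atinfinity}. Moreover,
$\|\mathcal S\|^2=\sup_Y\sum_is^2_{Y_{(ch),i}}$, so replacing finitely many
$s_Y$ by zero turns $\mathcal S$ into an operator of norm less than one.
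Therefore $x-\J$ is a compact perturbation of an invertible operator, and
$x\notin\sigma_{\rm ess}(\J)$.

\smallskip
\emph{The inclusion $\Delta\subseteq\sigma_{\rm ess}(\J)$.} By \eqref{vertex},
any $x\in\Delta_i$ can be written as
$x=B_{\vec e_i,i}+2A_{\vec e_i,i}^{1/2}\cos\theta$ with $\theta$ real. Consider
the path $\{Y_k\}$ with $\Pi(Y_k)=\vec1+k\vec e_i$. Let $f^{(N)}$ equal
$N^{-1/2}e^{\ic k\theta}$ at $Y_k$ for $N\leq k<2N$, and zero elsewhere. These
unit vectors tend weakly to zero. The vector $(\J-x)f^{(N)}$ has
$\mathcal O(N)$ non-zero entries. Those at $Y_{N-1},Y_N,Y_{2N-1},Y_{2N}$ are
$\mathcal O(N^{-1/2})$. All others are uniformly $o(N^{-1/2})$ by \eqref{limits}
with $\vc=\vec e_i$; for the children lying off the path this is because
$A_{\vec e_i,j}=0$ when $j\neq i$. Hence $\|(\J-x)f^{(N)}\|\to0$, and
$x\in\sigma_{\rm ess}(\J)$ by Weyl's criterion. \qed

\section{Multiple orthogonal polynomials and their Wronskians}\label{sec:3}

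\subsection{Compactness}

The interlacing property in the next lemma is known \cite{HVA12,ADY20}. We
include its short proof.

\begin{lemma}\label{lem:compact}
Let $\m=\n+\vec e_j$. Then $P_\m/P_\n$ increases on every real interval free of
its poles, and the zeros of $P_\m$ and $P_\n$ interlace. Furthermore, for each
$i$,
\begin{equation}\label{expformula}
\frac{P_{\m,i}(z)}{P_{\n,i}(z)}=(z-\beta_i)^{\delta_{ij}}
\exp\left\{\int_{\Delta_i}\frac{N(x)\,\dd x}{z-x}\right\}
\end{equation}
with some function $|N|\leq1$, and $|h_{\m,i}|\leq C|h_{\n,i}|$ with $C$
independent of $\n$.
\end{lemma}

\begin{proof}
A non-trivial real combination of $P_\m$ and $P_\n$ satisfies \eqref{typeII}. It
thus has at least $|\n|$ sign changes and degree at most $|\n|+1$, so it has no
multiple zeros. Hence the monic polynomial $P_\m'P_\n-P_\m P_\n'$ does not
vanish on $\R$, and is therefore positive there. This gives monotonicity and
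interlacing.

Let $N(x)$ be the number of zeros of $P_\m$ in $[\alpha_i,x]$ minus the same
number for $P_\n$. Then $|N|\leq1$, and \eqref{expformula} follows from
$\int_t^{\beta_i}\frac{\dd x}{z-x}=\log\frac{z-t}{z-\beta_i}$.

Finally, $P_{\m,i}$ is the monic orthogonal polynomial of degree $m_i$ for the
measure $|P_\m/P_{\m,i}|\dd\mu_i$, and $|h_{\m,i}|$ is its squared norm. By the
extremal property of orthogonal polynomials,
\[
|h_{\m,i}|\leq\int(x-\beta_i)^{2\delta_{ij}}P_{\n,i}^2
\prod_{l\neq i}|P_{\m,l}|\,\dd\mu_i\leq C|h_{\n,i}|,
\]
since the ratios $P_{\m,l}/P_{\n,l}$, $l\neq i$, are uniformly bounded on
$\Delta_i$ by \eqref{expformula}.
\end{proof}

Introduce probability measures on $\Delta_i$ and functions of the second kind by
\[
\dd\nu_{\n,i}:=\frac{P_{\n,i}P_\n}{h_{\n,i}}\,\dd\mu_i,\qquad
R_{\n,i}(z):=\frac1{\rho_i(z)}\int\frac{P_\n(x)\dd\mu_i(x)}{z-x},\quad
z\in U_i\setminus\Delta_i .
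\]
As $P_\n$ is $\mu_i$-orthogonal to $(P_{\n,i}(z)-P_{\n,i}(x))/(z-x)$, we have
\begin{equation}\label{Rnu}
R_{\n,i}=\frac{h_{\n,i}\,\widehat\nu_{\n,i}}{\rho_i\,P_{\n,i}}.
\end{equation}

Fix a ray sequence $\mathcal N_\vc$, and put either $\m:=\n$ or
$\m:=\n+\vec e_j$ with $j$ fixed. By Lemma~\ref{lem:compact} and the theorems of
Helly and Montel, every subsequence has a further subsequence along which, for
all $i$,
\begin{equation}\label{subseq}
\begin{gathered}
\frac1{|\n|}\sum_{P_{\n,i}(x)=0}\delta_x\cws\omega_i,\qquad
\widehat\nu_{\n,i}\to G_i,\qquad \widehat\nu_{\m,i}\to\widetilde G_i,\\
\frac{P_{\m,i}}{P_{\n,i}}\to f_i,\qquad \frac{h_{\m,i}}{h_{\n,i}}\to\gamma_i,
\end{gathered}
\end{equation}
the functions converging locally uniformly in $\C\setminus\Delta_i$. The measure
$\omega_i$ has mass $c_i$, and we again write $\omega:=\sum_i\omega_i$. The
functions $G_i,\widetilde G_i$ are Markov functions of probability measures on
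$\Delta_i$, so they have no zeros in $\C\setminus\Delta_i$. By
\eqref{expformula}, neither does $f_i$. Set
\begin{equation}\label{F}
F:=\lim\frac{P_\m}{P_\n}=f_1\cdots f_d,\qquad
F_i:=\lim\frac{R_{\m,i}}{R_{\n,i}}=\frac{\gamma_i\widetilde G_i}{f_i\,G_i}.
\end{equation}
Of course, $F=F_i=1$ when $\m=\n$.

\subsection{Limits of the Wronskians}

The analyticity of the weights enters through the following lemma.

\begin{lemma}\label{lem:W}
Fix $i$ and $k,l\in\{0,1,2\}$. The function
\[
W_{kl}:=G_i\left(\widehat\omega^{\,k}(-\widehat\omega_i)^lF_i
-(-\widehat\omega_i)^k\,\widehat\omega^{\,l}F\right)
\]
extends holomorphically from $U_i\setminus\Delta_i$ to
$U_i\setminus\{\alpha_i,\beta_i\}$, with poles of order at most $\max\{k,l\}$ at
$\alpha_i$ and $\beta_i$. If $\m=\n$, the residue of $W_{01}$ is non-negative at
$\alpha_i$ and non-positive at $\beta_i$.
\end{lemma}

\begin{proof}
With $\partial:=\dd/\dd z$, consider
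\begin{equation}\label{Wn}
\frac{\rho_iP_{\n,i}}{h_{\n,i}P_\n}\cdot
\frac{\partial^kP_\n\,\partial^lR_{\m,i}-\partial^kR_{\n,i}\,\partial^lP_\m}
{|\n|^{k+l}} .
\end{equation}
The first factor is holomorphic in $U_i$. Let
$\lambda(z):=\int_{\Delta_i}\frac{\dd x}{z-x}=\log\frac{z-\alpha_i}{z-\beta_i}$.
Then
\[
R_{\n,i}(z)-P_\n(z)\lambda(z)=\frac1{\rho_i(z)}\int_{\Delta_i}
\frac{(P_\n\rho_i)(x)-(P_\n\rho_i)(z)}{z-x}\,\dd x
\]
is holomorphic in $U_i$, and likewise for $\m$. After this substitution, the
terms of \eqref{Wn} containing the undifferentiated $\lambda$ cancel. Since
$\lambda'(z)=(z-\alpha_i)^{-1}-(z-\beta_i)^{-1}$, the only possible
singularities of \eqref{Wn} in $U_i$ are poles of order at most $\max\{k,l\}$ at
the endpoints. If $\m=\n$ and $(k,l)=(0,1)$, then \eqref{Wn} equals
$\lambda'\rho_iP_{\n,i}P_\n/h_{\n,i}$ plus a holomorphic function. The
coefficient of $\lambda'$ is the density of $\nu_{\n,i}$, so the residues have
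the stated signs.

It remains to pass to the limit. By \eqref{Rnu} and \eqref{subseq}, locally
uniformly in $U_i\setminus\Delta_i$,
\[
\frac{y'}{|\n|\,y}\to\widehat\omega\quad\text{for }y=P_\n,\ P_\m,\qquad
\frac{y'}{|\n|\,y}\to-\widehat\omega_i\quad\text{for }y=R_{\n,i},\ R_{\m,i}.
\]
As $y''/y=(y'/y)^2+(y'/y)'$, the quotients $y''/(|\n|^2y)$ tend to the squares
of these limits. The first factor in \eqref{Wn} equals
$\widehat\nu_{\n,i}/(P_\n R_{\n,i})$, so \eqref{Wn} tends to $W_{kl}$ locally
uniformly in $U_i\setminus\Delta_i$. After multiplication by
$((z-\alpha_i)(z-\beta_i))^{\max\{k,l\}}$, the convergence extends to all of
$U_i$ by the maximum principle. Both claims follow.
\end{proof}

\section{On the limiting measures and their supports}\label{sec:4}

\begin{proposition}\label{prop:G}
In \eqref{subseq} we always have $\omega_i=\omega_{\vc,i}$ and
$G_i=1/w_{\vc,i}$. Consequently, $\widehat\nu_{\n,i}\to1/w_{\vc,i}$ along every
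ray sequence $\mathcal N_\vc$.
\end{proposition}

For non-marginal sequences the first equality is a theorem of Gonchar and
Rakhmanov \cite{GR81}. Here it comes out together with the second.

\begin{proof}
Take $\m=\n$, fix $i$, and put
\begin{equation}\label{DT}
\eta:=\omega-\omega_i,\qquad
D:=\widehat\omega+\widehat\omega_i=2\widehat\omega_i+\widehat\eta,\qquad
T:=-G_iD .
\end{equation}
Then $W_{01}=T$ and $W_{12}=-T\widehat\omega\,\widehat\omega_i$, whence
$TD^2=T\widehat\eta^{\,2}-4W_{12}$. The function $\widehat\eta$ is holomorphic
in $U_i$. By Lemma~\ref{lem:W}, both $T$ and $TD^2$ are therefore holomorphic in
$U_i\setminus\{\alpha_i,\beta_i\}$. At the endpoints, $T$ has at most simple
poles and $TD^2$ has at most double poles.

\smallskip
\emph{Step 1: $T>0$ on $(\alpha_i,\beta_i)$.} By \eqref{DT},
\[
T(z)-\int\frac{G_i(y)}{y-z}\,\dd\eta(y)
=-2G_i(z)\widehat\omega_i(z)-\int\frac{G_i(z)-G_i(y)}{z-y}\,\dd\eta(y).
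\]
The right-hand side is holomorphic off $\Delta_i$ and vanishes at infinity. The
left-hand side has the same singularities in $U_i$ as $T$. Liouville's theorem
and the signs of the residues in Lemma~\ref{lem:W} give
\begin{equation}\label{Tformula}
T(z)=\frac{p}{z-\alpha_i}+\frac{q}{\beta_i-z}
+\int\frac{G_i(y)}{y-z}\,\dd\eta(y),\qquad p,q\geq0 .
\end{equation}
The function $G_i$ is negative to the left of $\Delta_i$ and positive to the
right. So each of the three terms is either positive throughout
$(\alpha_i,\beta_i)$ or identically zero. They cannot all vanish, because
$z^2T(z)\to-(1+c_i)$ at infinity.

\smallskip
\emph{Step 2: $G_i^{-2}$ is a quadratic polynomial.} This function is
holomorphic in $\C\setminus\Delta_i$. By Step~1, the identity
$G_i^{-2}=(TD^2)/T^3$ continues it holomorphically across $(\alpha_i,\beta_i)$,
with at worst poles at the endpoints. There are no such poles, since
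\[
|G_i(x)|^{-1}\leq\max\{|x-\alpha_i|,|x-\beta_i|\},\quad
x\in\R\setminus\Delta_i .
\]
Thus $G_i^{-2}$ is entire, behaves like $z^2$ at infinity, and has no zeros off
$\Delta_i$. That is,
\[
G_i=\frac1w,\qquad w(z)=\sqrt{(z-\alpha_*)(z-\beta_*)},\qquad
\alpha_i\leq\alpha_*\leq\beta_*\leq\beta_i .
\]

\smallskip
\emph{Step 3: $[\alpha_*,\beta_*]=\Delta_{\vc,i}$.} We now have $D=-Tw$. Since
$T^3w^2=TD^2$ has at most double poles, $T$ can have a pole only at a zero of
$w^2$. Hence $D(z)=\mathcal O(|z-e|^{-1/2})$ near
$e\in\{\alpha_i,\beta_i\}$, so $\omega_i$ has no atoms at these points. The
Stieltjes inversion formula, applied to $2\widehat\omega_i=-Tw-\widehat\eta$,
then shows that $\omega_i$ is carried by $[\alpha_*,\beta_*]$ and has density
$T|w|/(2\pi)$ there.

In particular, $V^{\omega+\omega_i}$ is continuous in $U_i$. Its derivative
along $(\alpha_i,\beta_i)$ is $-\Re D_+=T\,\Re w_+$. By Step~1, this is negative
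on $(\alpha_i,\alpha_*)$, zero on $(\alpha_*,\beta_*)$, and positive on
$(\beta_*,\beta_i)$. Therefore $[\alpha_*,\beta_*]$ is exactly the set where
$V^{\omega+\omega_i}$ attains its minimum over $\Delta_i$.

So \eqref{var} holds for every $i$, and $\omega_i=\omega_{\vc,i}$ by uniqueness.
If $c_i>0$, the formula for the density gives
$[\alpha_*,\beta_*]=\supp\omega_i=\Delta_{\vc,i}$. If $c_i=0$, the set of
minimum points is $\Delta_{\vc,i}$ by definition.
\end{proof}

\section{Proof of Theorems~\ref{thm:recurrence} and~\ref{thm:ratio}}
\label{sec:5}

Take $\m=\n+\vec e_j$ and a subsequence as in \eqref{subseq}. We claim that
\begin{equation}\label{claim}
F=\chi_\vc^{(0)}-B_{\vc,j}\quad\text{and}\quad\gamma_j=A_{\vc,j}.
\end{equation}

The indices $\m$ form a ray sequence with the same $\vc$, so
$\widetilde G_i=G_i=1/w_{\vc,i}$ by Proposition~\ref{prop:G}. Hence
$F_i=\gamma_i/f_i$. By \eqref{expformula}, this function is holomorphic in
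$\overline\C\setminus\Delta_i$, and
\begin{equation}\label{Finfty}
F(z)=z+\mathcal O(1),\qquad F_j(z)=\gamma_jz^{-1}+\mathcal O(z^{-2}),\qquad
z\to\infty .
\end{equation}
Fix $i$ and let $\eta$, $T$ be as in \eqref{DT}. For the present choice of $\m$,
the functions of Lemma~\ref{lem:W} satisfy
\[
W_{00}=\frac{F_i-F}{w_{\vc,i}},\qquad
2W_{01}=-2G_i\big(\widehat\omega_iF_i+\widehat\omega F\big)
=T\,(F+F_i)+\widehat\eta\,W_{00}.
\]
Here $W_{00}$ and $\widehat\eta$ are holomorphic in $U_i$, while $W_{01}$ and
$T\not\equiv0$ are meromorphic there. So $H:=F+F_i$ extends meromorphically to
$U_i$. It has no poles, because
\[
H^2=(F_i-F)^2+4FF_i=w_{\vc,i}^2W_{00}^2+4\gamma_i\prod_{l\neq i}f_l
\]
is holomorphic in $U_i$. We arrive at
\begin{equation}\label{glue}
2F=H-w_{\vc,i}W_{00},\qquad 2F_i=H+w_{\vc,i}W_{00},
\end{equation}
with $H$ and $W_{00}$ holomorphic in $U_i$.

If $c_i>0$, then \eqref{glue} says that $F$ and $F_i$ are the two branches of
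one function, holomorphic on the part of $\RS_\vc^{(0)}\cup\RS_\vc^{(i)}$ lying
over $U_i$. If $c_i=0$, then $w_{\vc,i}(z)=z-\xi_{\vc,i}$, and \eqref{glue} says
that $F$ and $F_i$ are holomorphic in $U_i$ and agree at $\xi_{\vc,i}$.
Consequently, $F$ on $\RS_\vc^{(0)}$ and $F_i$ on the sheets $\RS_\vc^{(i)}$,
$c_i>0$, form a meromorphic function on $\RS_\vc$. Its only pole is the point at
infinity of $\RS_\vc^{(0)}$. By \eqref{Finfty}, it equals $\chi_\vc-B$ for some
constant $B$.

If $c_j>0$, comparing $F_j=\chi_\vc^{(j)}-B$ with \eqref{Finfty} and \eqref{AB}
gives $B=B_{\vc,j}$ and $\gamma_j=A_{\vc,j}$. If $c_j=0$, then $F_j$ is entire
and vanishes at infinity, so $F_j\equiv0$. Hence $\gamma_j=0=A_{\vc,j}$ and
$F(\xi_{\vc,j})=0$, which means that
$B=\chi_\vc^{(0)}(\xi_{\vc,j})=B_{\vc,j}$. This proves \eqref{claim}.

The limits in \eqref{claim} do not depend on the subsequence. Therefore, along
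all of $\mathcal N_\vc$,
\[
\frac{P_{\n+\vec e_j}}{P_\n}\to\chi_\vc^{(0)}-B_{\vc,j}
\quad\text{and}\quad
\frac{h_{\n+\vec e_j,j}}{h_{\n,j}}\to A_{\vc,j}.
\]
Since $F=f_1\cdots f_d$ has no zeros off $\Delta$, the first relation proves
Theorem~\ref{thm:ratio}. It holds uniformly on a large circle, so
$b_{\n,j}\to B_{\vc,j}$ by \eqref{ab}. The second relation, applied to the
indices $\n-\vec e_j$, together with \eqref{ab} gives $a_{\n,j}\to A_{\vc,j}$
along the terms with $n_j\geq1$. If $n_j=0$ infinitely often, then $c_j=0$, and
$a_{\n,j}=0=A_{\vc,j}$ for those terms. This proves
Theorem~\ref{thm:recurrence}. \qed

\end{document}
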